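\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\operatorname{H}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Degrees of rational coverings]{The possible degrees of rational coverings of projective space}
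\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastianelli, De Poi, Ein, Lazarsfeld and Ullery asked what can be said about the set of degrees of dominant rational
maps from an $n$-dimensional variety to $\PP^n$, and which gaps it can have. We determine the sets which occur: they
are exactly the cofinite sets of positive integers closed under taking multiples. Each of them is also the set of
gonalities of the covering families of curves on some variety. In contrast with the case of curves, the degrees need
not form an additive semigroup in any dimension $n\geq2$. For instance, there is a surface which covers the plane with
degrees two and three but not with degree five.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the non-constant rational functions on an algebraic curve are closed under addition. The resulting
\textit{L\"uroth semigroup} was introduced by Moh and Heinzer \cite{mh}. Its smallest element is the gonality, and its
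gaps reflect the special linear series on the curve; see for example \cite{gr} for plane curves. In higher dimension
the gonality is replaced by the degree of irrationality, the least degree of a rational covering of projective space.
This number has been computed or estimated for many classes of varieties, and we refer to \cite{primer} for a survey.
Much less is known about the other degrees which occur, and these are the subject of this paper.

Varieties are integral and of positive dimension, and are defined over $\bC$ unless another field is specified.

\begin{definition}
    The \textit{L\"uroth set} of an $n$-dimensional variety $X$ is
    $$\cL(X):=\{\deg\pi \;:\; \pi:X\dashrightarrow\PP^n\text{ is a dominant rational map}\}.$$
    A positive integer which is not in $\cL(X)$ is called a \textit{gap} of $X$.
\end{definition}

\begin{definition}
    A \textit{covering family} of $X$ is a smooth projective family of connected curves $\cC\to T$ over a variety
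    $T$, together with a dominant rational map $\cC\dashrightarrow X$ which maps the general fibre birationally onto
    its image. We write $\cG(X)$ for the set of integers $d$ such that $X$ has a covering family whose general fibre
    has gonality exactly $d$.
\end{definition}

The minima of $\cL(X)$ and $\cG(X)$ are the degree of irrationality and the covering gonality of $X$. Bastianelli, De
Poi, Ein, Lazarsfeld and Ullery \cite[Problem 4.6]{bdelu} raised the problem of describing the possible degrees of
rational coverings of $\PP^n$, and asked what gaps can appear in them or in the gonalities of covering families. Two
restrictions are easy to find (Proposition \ref{necessary}): there are only finitely many gaps, and every multiple of
an element of $\cL(X)$ lies in $\cL(X)$. Our main result is that there are no others.

\begin{theorem}\label{main}
    A set $\Sigma$ of positive integers is the L\"uroth set of some variety if and only if it is cofinite and closed
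    under taking multiples. Equivalently, the possible sets of gaps are precisely the finite sets of positive
    integers which are closed under taking divisors.
\end{theorem}

Previous work mostly concerns the bottom of $\cL(X)$. Maps of minimal or small degree are described for hypersurfaces
in \cite{bdelu}, for sufficiently ample divisors in \cite{lsu}, and for certain products and symmetric squares of
curves in \cite{cm}, \cite{imz}. To prove Theorem \ref{main} one has to allow many unrelated small degrees on a single
variety while excluding prescribed larger ones. For curves this is prevented both by the semigroup property and by the
Castelnuovo--Severi inequality. In higher dimension it is achieved by the following explicit varieties.

\begin{theorem}\label{explicit}
    Let $n\geq2$, $N\geq1$ and $a_1,\ldots,a_n\geq2$ be integers. Let $X\subset\bA^{2n}$ be defined by
    \begin{equation}\label{equations}
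        y_j^{a_j}=x_j^{Na_j+1}+x_{j+1},\qquad j=1,\ldots,n,
    \end{equation}
    where $x_{n+1}=x_1$. Then $X$ is a variety of dimension $n$, and
    \begin{enumerate}
        \item a positive integer $d\leq N$ lies in $\cL(X)$ if and only if it is divisible by one of
        $a_1,\ldots,a_n$;
        \item every integer $d\geq a_1a_2(Na_2+1)$ lies in $\cL(X)$.
    \end{enumerate}
\end{theorem}

In particular the semigroup property is lost as soon as one leaves dimension one.

\begin{corollary}\label{notsemigroup}
    Let $a,b$ be positive integers, neither of which divides the other. For every $n\geq2$ there is a variety $X$ of
    dimension $n$ with $a,b\in\cL(X)$ and $a+b\notin\cL(X)$. For example, the surface
    $$z^3=(y^2-x^{11})^{16}+x$$
    has dominant rational maps to $\PP^2$ of degrees two and three, but none of degree five.
\end{corollary}

The gaps that we construct persist for several related invariants, one of which is arithmetic. For a variety $X$ over
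a number field $k$, the \textit{density degree set} $\delta(X/k)$ consists of the integers $d$ for which the closed
points of degree $d$ are Zariski dense in $X$; see \cite{vv}. By the Bombieri--Lang conjecture we mean the statement
that rational points are never Zariski dense on a variety of general type over a number field. It is used only in the
last part of the following theorem.

\begin{theorem}\label{refined}
    Let $\Sigma$ be a cofinite set of positive integers which is closed under taking multiples and does not contain
    $1$. For every sufficiently large $n$ there is an $n$-dimensional variety $X$ of general type, defined over
    $\bQ$, with the following properties.
    \begin{enumerate}
        \item $\cL(X\times\PP^r)=\Sigma$ for all $r\geq0$.
        \item $\cG(X)=\Sigma$.
        \item If a variety dominating $X$ has a dominant rational map of degree $d$ to a rationally connected
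        variety, then $d\in\Sigma$.
        \item If the Bombieri--Lang conjecture holds, then $\delta(X/k)=\Sigma$ for every number field $k$.
    \end{enumerate}
\end{theorem}

The coverings in (3) are those which govern the gonality of curves through many general points, by a theorem of Chen,
Lazarsfeld and Moretti \cite{clm}.

Two questions are not settled here. The dimension of our variety depends on $\Sigma$, and we do not know exactly which
sets occur in a prescribed dimension. Nor do we classify the sets $\cG(X)$, which include further examples (Remark
\ref{moregonalities}).

Section \ref{elementary} collects the properties of $\cL(X)$ and $\cG(X)$ which hold for every variety. In Section
\ref{covers} we construct rational maps from the varieties \eqref{equations}, and in Section \ref{forms} we construct
holomorphic forms on them. Section \ref{traces} uses these forms to exclude degrees, and the theorems are deduced in
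Section \ref{proofs}.

The idea of the proof is as follows. The equations \eqref{equations} are arranged in a cycle, and if any one of them
is dropped the rest can be solved successively. Thus $X$ is an abelian cover of $\bA^n$ which becomes rational on
forgetting any one $y_j$. On the other hand, the forms involving all of the $y_j$ are plentiful. Given a map of degree
$d\leq N$ with $d$ divisible by no $a_j$, we select among these forms an eigenspace, depending on $d$, for which no
cancellation can take place between points of a fibre that have the same image in $\bA^n$. The images of the points of
a general fibre must then satisfy the Cayley--Bacharach condition for polynomials of degree less than $N$, and there
are too few of them to do so.

The use of traces of holomorphic forms goes back to Mumford \cite{mumford}, and the resulting Cayley--Bacharach
condition is the basic tool of \cite{lp}, \cite{bastianelli}, \cite{bdelu}. Comparing an unknown map with a given one
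through their common factor is a device also used in \cite{cm}, \cite{imz}. The cyclic shape of \eqref{equations} is
similar to that of the hypersurfaces studied by Koll\'ar in \cite{kollar}.

\section{Elementary properties of L\"uroth sets}\label{elementary}

We obtain maps of all large degrees by applying Riemann--Roch to a curve over a rational function field. Similar
arguments are used for degrees of closed points in \cite[Appendix B]{vv}.

\begin{lemma}\label{place}
    Let $X$ be a geometrically integral variety of dimension $n$ over a field $k$ of characteristic zero. Let
    $K\subset k(X)$ be a purely transcendental extension of $k$ of transcendence degree $n-1$, and assume that there
    is a $K$-embedding $k(X)\hookrightarrow K((\tau))$. Let $g$ be the genus of $k(X)/K$. Then every positive integer
    $d\geq2g$ is the degree of a dominant rational map $X\dashrightarrow\PP^n$ defined over $k$.
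\end{lemma}
\begin{proof}
    The field $K$ is algebraically closed in $K((\tau))$, so it is the field of constants of the one-variable
    function field $k(X)/K$. The $\tau$-adic valuation restricts to a place $P$ of degree one. By Riemann--Roch we
    have $h^0(dP)=h^0((d-1)P)+1$, so some $f\in k(X)$ has polar divisor $dP$. Then $K(f)$ is purely transcendental
    over $k$ and $[k(X):K(f)]=d$.
\end{proof}

\begin{proposition}\label{necessary}
    For every variety $X$, the set $\cL(X)$ is cofinite and closed under taking multiples.
\end{proposition}
\begin{proof}
    Composing with $(z_1,\ldots,z_n)\mapsto(z_1^m,z_2,\ldots,z_n)$ multiplies the degree of a map by $m$. For
    cofiniteness, let $z_1,\ldots,z_n\in\bC(X)$ be local parameters at a smooth point. Put $w_j=z_j/z_1$ and
    $K=\bC(w_2,\ldots,w_n)$. The substitution $z_1=\tau$, $z_j=\tau w_j$ embeds $\bC[[z_1,\ldots,z_n]]$ in
    $K[[\tau]]$. It therefore induces a $K$-embedding of $\bC(X)$ in $K((\tau))$, and Lemma \ref{place} applies.
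\end{proof}

The preimage of a line under a map of degree $d$ has gonality at most $d$. We need to know that equality can be
arranged.

\begin{proposition}\label{exactgonality}
    If $n=\dim X\geq2$, then $\cL(X)\subset\cG(X)$.
\end{proposition}
\begin{proof}
    Let $\pi:X\dashrightarrow\PP^n$ have degree $d$. There are finitely many fields $E$ with
    $\bC(\PP^n)\subsetneq E\subset\bC(X)$. The normalisation of $\PP^n$ in each of them is branched along a
    hypersurface, by purity of the branch locus and since $\PP^n$ is simply connected. In general affine coordinates,
    each of these branch divisors has a component $\{q_E=0\}$, where $q_E$ is an irreducible polynomial involving
    $z_1$. Fix an integer $e$ larger than $2(d-1)^2+2d$ and than every $\deg q_E$. The irreducible polynomial
    $q_E(z_1+z_2^e,z_2,\ldots,z_n)$ has degree at least $e$, as one sees from the coefficient of the second highest
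    power of $z_1$. After composing $\pi$ with a birational automorphism of $\PP^n$, we may thus assume that all the
    branch divisors have degree at least $e$.

    Let $\ell$ be a general line and $B$ the normalisation of its preimage in $X$. By Bertini's theorem the preimage
    of $\ell$ in the Galois closure of $\pi$ is irreducible. Hence $B$ is irreducible, and the fields between
    $\bC(\ell)$ and $\bC(B)$ correspond to those between $\bC(\PP^n)$ and $\bC(X)$. Each of them other than
    $\bC(\ell)$ is a cover of $\ell$ of degree at most $d$ with at least $e$ branch points. By Riemann--Hurwitz its
    genus is greater than $(d-1)^2$.

    Suppose that $f\in\bC(B)$ is non-constant of degree less than $d$. Then $f\notin\bC(\ell)$. But $\bC(\ell)(f)$ is
    generated by two functions of degree at most $d$, so it has genus at most $(d-1)^2$, a contradiction. The curves
    $B$ therefore have gonality $d$, and they cover $X$ as $\ell$ varies.
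\end{proof}

\begin{remark}\label{moregonalities}
    The set $\cG(X)$ need not be closed under taking multiples. If $C$ and $D$ are curves of gonalities two and five,
    then an integral curve in $C\times D$ either is a copy of $C$ or dominates $D$. So $\cG(C\times D)$ contains two
    but not four.
\end{remark}

\section{A family of abelian covers of affine space}\label{covers}

In this section and the next two we fix $n,N,a_1,\ldots,a_n$ as in Theorem \ref{explicit}. Indices are read modulo
$n$. We put
$$m_j:=Na_j+1,\qquad f_j:=x_j^{m_j}+x_{j+1},$$
and we let $X$ be the scheme defined by the equations $y_j^{a_j}=f_j$. It is defined over $\bQ$. We write
$x=(x_1,\ldots,x_n):X\to\bA^n$ for the projection.

\begin{lemma}\label{integral}
    The scheme $X$ is geometrically integral, and $x$ is finite of degree $a_1\cdots a_n$.
\end{lemma}
\begin{proof}
    The $f_j$ are pairwise non-proportional irreducible polynomials. The prime divisor $\{f_j=0\}$ is therefore
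    unramified in $\bC(x_1,\ldots,x_n,y_1,\ldots,y_{j-1})$, and $Y^{a_j}-f_j$ is irreducible over this field by
    Eisenstein's criterion. So the generic fibre of $x$ is the spectrum of a field. The coordinate ring of $X$ is
    free of rank $a_1\cdots a_n$ over $\bC[x_1,\ldots,x_n]$, and hence embeds in that field.
\end{proof}

\begin{lemma}\label{smallmaps}
    For each $i$, the $n$ functions $x_{i+1}$ and $y_j$ with $j\neq i$ define a dominant rational map
    $X\dashrightarrow\PP^n$ of degree $a_i$.
\end{lemma}
\begin{proof}
    Apply the relations $x_{j+1}=y_j^{a_j}-x_j^{m_j}$ in turn for $j=i+1,i+2,\ldots,i+n-1$. They show that the field
    generated by the given functions contains $x_1,\ldots,x_n$. It is thus the field generated by all coordinates
    except $y_i$, which has index $a_i$ in $\bC(X)$ by Lemma \ref{integral}.
\end{proof}

It is essential for Theorem \ref{main} that the next bound does not depend on $n$ or on $a_3,\ldots,a_n$.

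\begin{lemma}\label{largemaps}
    Every $d\geq a_1a_2m_2$ is the degree of a dominant rational map $X\dashrightarrow\PP^n$ defined over $\bQ$.
\end{lemma}
\begin{proof}
    Let $K=\bQ(x_3,y_3,\ldots,y_n)$, which for $n=2$ means $K=\bQ(x_1)$. As in the previous proof, $K$ contains $x_j$
    for all $j\neq2$. By Lemma \ref{smallmaps} with $i=2$, the field $K(y_1)$ is purely transcendental over $\bQ$ on
    the listed generators and $y_1$, and it has index $a_2$ in $\bQ(X)$. Since $x_2=y_1^{a_1}-x_1^{m_1}$, the field
    $\bQ(X)$ is obtained from $K(y_1)$ by adjoining $y_2$, where
    $$y_2^{a_2}=h(y_1):=(y_1^{a_1}-x_1^{m_1})^{m_2}+x_3.$$
    The polynomial $h\in K[y_1]$ is monic of degree $a_1m_2$. Therefore $h(\tau^{-a_2})$ has an $a_2$-th root in
    $K((\tau))$, and $y_1\mapsto\tau^{-a_2}$ extends to a $K$-embedding of $\bQ(X)$ in $K((\tau))$. The above cover of
    the $y_1$-line has at most $a_1m_2+1$ geometric branch points, so its genus $g$ satisfies
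    $$2g\leq(a_2-1)(a_1m_2-1)<a_1a_2m_2.$$
    We conclude by Lemma \ref{place}.
\end{proof}

\section{Holomorphic forms on the covers}\label{forms}

Let $V\subset\bC[x_1,\ldots,x_n]$ be the space of polynomials of total degree at most $N-1$. For a vector of integers
$l=(l_1,\ldots,l_n)$, consider the non-zero rational form
$$\omega_l:=\frac{dx_1\wedge\cdots\wedge dx_n}{y_1^{l_1}\cdots y_n^{l_n}}$$
on $X$. We determine its regularity by a monomial change of variables, as is customary for Delsarte varieties (cf.\
\cite{shioda}).

\begin{proposition}\label{holomorphic}
    If $0<l_j<a_j$ for all $j$, then for every $\varphi\in V$ the form $\varphi\,\omega_l$ is holomorphic on any
    smooth projective model of $X$.
\end{proposition}
\begin{proof}
    A rational form of top degree on a smooth projective variety is holomorphic if and only if it is square
    integrable. We may assume that $\varphi=x_1^{u_1}\cdots x_n^{u_n}$ with $0\leq u_j\leq N-1$. Put
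    $\lambda_j=l_j/a_j$, so that $1/a_j\leq\lambda_j<1$. Let $\mu$ be a Haar measure on $(\bC^*)^n$, namely Lebesgue
    measure divided by $\prod_j|x_j|^2$. Since $x$ is finite, we have to prove the convergence of
    $$I:=\int_{(\bC^*)^n}\prod_{j=1}^n|x_j|^{2(u_j+1)}\,|f_j|^{-2\lambda_j}\,d\mu.$$

    Set $t_j=x_j^{m_j}/x_{j+1}$, so that $f_j=x_{j+1}(1+t_j)$. The exponent matrix of $t_1,\ldots,t_n$ has
    determinant $m_1\cdots m_n-1\neq0$. Thus $x\mapsto t$ is an isogeny of tori, and it pushes $\mu$ forward to a
    Haar measure. If $s\in\bR^n$ satisfies
    \begin{equation}\label{exponents}
        m_js_j-s_{j-1}=u_j+1-\lambda_{j-1}\qquad\text{for all }j,
    \end{equation}
    then the integrand equals $\prod_j|t_j|^{2s_j}|1+t_j|^{-2\lambda_j}$. Up to a positive constant, $I$ is then the
    product of the integrals
    \begin{equation}\label{beta}
        \int_{\bC}|t|^{2s_j-2}\,|1+t|^{-2\lambda_j}\,dA(t),
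    \end{equation}
    where $dA$ is Lebesgue measure. The integral \eqref{beta} converges at $0$ if $s_j>0$, at $-1$ because
    $\lambda_j<1$, and at infinity if $s_j<\lambda_j$. So it is enough to solve \eqref{exponents} in the interior of
    the box $Q=\prod_j[0,\lambda_j]$.

    The solutions of \eqref{exponents} are the fixed points of the contraction $\Phi$ of $\bR^n$ given by
    $$\Phi(s)_j=\frac{u_j+1-\lambda_{j-1}+s_{j-1}}{m_j}.$$
    For $s\in Q$ we have
    $$0<\frac{1-\lambda_{j-1}}{m_j}\leq\Phi(s)_j\leq\frac{N}{m_j}<\frac1{a_j}\leq\lambda_j.$$
    Hence $\Phi$ maps $Q$ into its interior, and its fixed point lies there.
\end{proof}

\begin{remark}
    If some $l_j$ vanishes, then \eqref{beta} diverges for every value of $s_j$. This agrees with Lemma
    \ref{smallmaps}, since $\varphi\,\omega_l$ is then pulled back from a rational variety.
\end{remark}

\section{Traces and the Cayley--Bacharach condition}\label{traces}

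We treat maps from $X$ and maps from varieties dominating $X$ at the same time.

\begin{definition}
    Let $Z$ be a smooth projective variety. A \textit{correspondence of degree $d$} from $Z$ to $X$ is a variety $Y$
    with dominant rational maps $\pi:Y\dashrightarrow Z$ and $f:Y\dashrightarrow X$, where $\pi$ is generically finite
    of degree $d$. It induces a rational map $c_Y:Z\dashrightarrow\Sym^dX$, given by $z\mapsto f_*\pi^{-1}(z)$. For
    general $z\in Z$ we write
    $$P_z:=x(f(\pi^{-1}(z)))\subset\bA^n,$$
    which is a non-empty set of at most $d$ points.
\end{definition}

We use two standard facts about holomorphic forms on smooth projective varieties. They pull back to holomorphic forms
under dominant rational maps, and their traces under generically finite dominant rational maps are holomorphic (see
\cite{mumford}, \cite{griffiths}). We also use the following observation, which one proves by taking products of
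affine linear functions.

\begin{fact}\label{independent}
    The evaluation functionals at any $N$ or fewer distinct points of $\bA^n$ are linearly independent in $V^*$.
\end{fact}

The next lemma is the only place where the divisibility properties of $d$ enter.

\begin{lemma}\label{nocancellation}
    Let $Y$ be a correspondence of degree $d$ from $Z$ to $X$, and assume that no $a_j$ divides $d$. Then there is a
    linear map $\Theta:V\to\HH^0(Z,\Omega^n_Z)$ such that, for $z$ in a dense open subset of $Z$,
    \begin{equation}\label{traceformula}
        \Theta(\varphi)(z)=\sum_{p\in P_z}\varphi(p)\,\eta_{z,p}\qquad\text{for all }\varphi\in V,
    \end{equation}
    where the $\eta_{z,p}\in\bigwedge^nT_z^*Z$ are all non-zero and do not depend on $\varphi$.
\end{lemma}
\begin{proof}
    Regard $K=\bC(Z)$ and $\bC(X)$ as subfields of $M=\bC(Y)$, and let $F=K(x_1,\ldots,x_n)$. Each $y_j^{a_j}$ lies
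    in $F$. So $F(y_1,\ldots,y_n)/F$ is a Galois extension, whose group $H$ acts on every $y_j$ through a character.
    The order of $H$ divides $[M:K]=d$. It follows that $y_j^d$ is fixed by $H$, and so lies in $F$.

    Let $l_j$ be the remainder of $d$ on division by $a_j$. Then $y_j^{l_j}\in F$, and $0<l_j<a_j$ by hypothesis. We
    define
    $$\Theta(\varphi):=\Tr_{M/K}\big(f^*(\varphi\,\omega_l)\big),$$
    which is holomorphic by Proposition \ref{holomorphic}. The form $f^*\omega_l$ comes from a form
    $\omega\in\Omega^n_{F/\bC}$. This is non-zero, because $x_1,\ldots,x_n$ are algebraically independent and the
    characteristic is zero. Since also $\varphi\in F$, we get
    $$\Theta(\varphi)=[M:F]\,\Tr_{F/K}(\varphi\,\omega).$$

    The field $F$ is the function field of the closure $Y'$ of the image of $Y$ in $Z\times\bA^n$. Over a suitable
    dense open subset of $Z$, the projection $Y'\to Z$ is finite \'etale with fibres $\{z\}\times P_z$, and $\omega$
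    is regular and nowhere zero. There the trace is the sum over the fibre. This gives \eqref{traceformula}, with
    $\eta_{z,p}$ equal to $[M:F]$ times the value of $\omega$ at $(z,p)$.
\end{proof}

\begin{proposition}\label{obstruction}
    Suppose that there is a correspondence of degree $d\leq N$ from $Z$ to $X$, and that no $a_j$ divides $d$. Then
    $\HH^0(Z,\Omega_Z^n)\neq0$.
\end{proposition}
\begin{proof}
    Otherwise $\Theta=0$. By \eqref{traceformula} the set $P_z$ then satisfies the Cayley--Bacharach condition with
    respect to $V$: a polynomial in $V$ which vanishes at all but one of its points vanishes at the last one too. As
    $1\leq\#P_z\leq N$, this contradicts Fact \ref{independent}.
\end{proof}

Proposition \ref{obstruction} suffices for all the geometric statements about degrees and gonalities. The rest of this
section is needed only for the general type assertion and part (4) of Theorem \ref{refined}. It relies on the
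following theorem of Campana and P\u{a}un.

\begin{fact}[{\cite[Theorem 7.11]{cp}}]\label{campanapaun}
    Let $Z$ be a smooth projective variety. If a big line bundle is a subsheaf of $(\Omega_Z^1)^{\otimes m}$ for some
    $m>0$, then $Z$ is of general type.
\end{fact}

\begin{proposition}\label{generaltype}
    Let $Y_1,\ldots,Y_r$ be correspondences of degree $d$ from $Z$ to $X$, where $2d\leq N$ and no $a_j$ divides $d$.
    If the map $(c_{Y_1},\ldots,c_{Y_r}):Z\dashrightarrow(\Sym^dX)^r$ is generically finite onto its image, then $Z$
    is of general type.
\end{proposition}
\begin{proof}
    Consider first one of the correspondences, say $Y$. Let $\cF\subset\Omega_Z^n$ be the subsheaf generated by
    $\Theta(V)$. Its rank $\rho$ is positive by the previous proof. For general $z$, let $\Lambda_z\subset V^*$ be the
    annihilator of the kernel of $\varphi\mapsto\Theta(\varphi)(z)$. Then $z\mapsto\Lambda_z$ is a rational map to
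    the Grassmannian of $\rho$-dimensional subspaces of $V^*$. Its composition with the Pl\"ucker embedding is given
    by sections of the line bundle
    $$A:=\Big(\bigwedge\nolimits^{\rho}\cF\Big)^{**}\subset\bigwedge\nolimits^{\rho}\Omega^n_Z
    \subset(\Omega_Z^1)^{\otimes n\rho}.$$

    We claim that $\Lambda_z$ determines $P_z$. By \eqref{traceformula}, $\Lambda_z$ consists of the functionals
    $$\varphi\longmapsto\sum_{p\in P_z}\xi(\eta_{z,p})\,\varphi(p),$$
    where $\xi$ is a linear form on $\bigwedge^nT_z^*Z$. For general $\xi$ all the coefficients $\xi(\eta_{z,p})$ are
    non-zero. If $\Lambda_z=\Lambda_{z'}$, then Fact \ref{independent} applied to $P_z\cup P_{z'}$ gives
    $P_z\subset P_{z'}$. The claim follows by symmetry. Since $x$ is finite, $\Lambda_z$ determines $c_Y(z)$ up to
    finitely many possibilities.

    Let $A_1,\ldots,A_r$ be the line bundles obtained in this way from $Y_1,\ldots,Y_r$. By the claim and our
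    hypothesis, the product of the $r$ maps to Grassmannians is generically finite onto its image. Hence
    $A_1\otimes\cdots\otimes A_r$ is big. It is a subsheaf of a tensor power of $\Omega_Z^1$, so Fact
    \ref{campanapaun} applies.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{The proof of Theorem \ref{explicit} and Corollary \ref{notsemigroup}}

By Lemma \ref{integral}, $X$ is a variety of dimension $n$. Every multiple of some $a_j$ lies in $\cL(X)$, by Lemma
\ref{smallmaps} and Proposition \ref{necessary}. Conversely, a dominant rational map $X\dashrightarrow\PP^n$ of degree
$d$ makes $X$ a correspondence of degree $d$ from $\PP^n$ to $X$. As $\PP^n$ has no non-zero holomorphic $n$-forms,
Proposition \ref{obstruction} shows that if $d\leq N$ then some $a_j$ divides $d$. This proves (1), and (2) is Lemma
\ref{largemaps}.

For the corollary, take $a_1=a$, $a_2=\cdots=a_n=b$ and $N=a+b$. The hypothesis implies that $a,b\geq2$ and that
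neither of them divides $a+b$. For $n=2$, $a=2$ and $b=3$ the equations are $y_1^2=x_1^{11}+x_2$ and
$y_2^3=x_2^{16}+x_1$. Eliminating $x_2$ gives the surface in the statement. \qed

\subsection{The proof of Theorem \ref{refined}}

Let $a\geq2$ be the smallest element of $\Sigma$, and let $b$ be the largest positive integer outside $\Sigma$. Put
$$N=2b,\qquad c=a^2(Na+1),$$
and let $n\geq c$. At most $c-2$ elements of $\Sigma$ are smaller than $c$. We can therefore choose
$a_3,\ldots,a_n\in\Sigma$, with repetitions allowed, so that all these elements appear. Finally set $a_1=a_2=a$, and
let $X$ be the variety \eqref{equations}. This choice has two consequences.
\begin{enumerate}
    \item[(A)] Every $d\in\Sigma$ is the degree of a dominant rational map $X\dashrightarrow\PP^n$ defined over
    $\bQ$. This follows from Lemma \ref{smallmaps} if $d<c$, and from Lemma \ref{largemaps} if $d\geq c$.
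    \item[(B)] If $d\notin\Sigma$, then $2d\leq N$ and no $a_j$ divides $d$. The second assertion holds because
    $\Sigma$ is closed under taking multiples.
\end{enumerate}
Since $1\notin\Sigma$, we may apply Proposition \ref{generaltype} to the correspondence of degree one from a smooth
projective model of $X$ to $X$. Hence $X$ is of general type.

A smooth projective rationally connected variety has no non-zero holomorphic forms of positive degree. So part (3)
follows from (B) and Proposition \ref{obstruction}. In particular $\cL(X\times\PP^r)\subset\Sigma$. The opposite
inclusion follows from (A) by taking products with the identity of $\PP^r$, which proves (1).

For (2), we have $\Sigma=\cL(X)\subset\cG(X)$ by Proposition \ref{exactgonality}. Conversely, let $\cC\to T$ be a
covering family whose general fibre has gonality $d$. We make the usual reductions (cf.\ \cite[Section 1]{bdelu}).
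Cutting $T$ by general hyperplanes, we may assume that $\dim T=n-1$. After a generically finite base change, pencils
of degree $d$ on the fibres fit together into a rational map $\cC\dashrightarrow T\times\PP^1$ of degree $d$. Thus
$\cC$ is a correspondence of degree $d$ to $X$ from a smooth projective model $Z$ of $T\times\PP^1$. As $Z$ is ruled
of dimension $n$, we have $\HH^0(Z,\Omega^n_Z)=0$. By (B) and Proposition \ref{obstruction}, $d\in\Sigma$.

It remains to prove (4). Let $k$ be a number field. Hilbert's irreducibility theorem, applied to the maps in (A), gives
$\Sigma\subset\delta(X/k)$. Suppose that some $d\notin\Sigma$ lies in $\delta(X/k)$. Let $S\subset\Sym^dX_k$ be the
open set of reduced cycles, over which the universal cycle $U\to S$ is finite \'etale of degree $d$. The closed points
of $X_k$ of degree $d$ define a subset of $S(k)$. As they are dense in $X_k$, the closure of this subset has an
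irreducible component $W$ such that $U_W\to X_k$ is dominant. In particular $\dim W>0$. The rational points in
question are dense in $W$, so $W$ is geometrically irreducible, and after shrinking we may assume it smooth.

Some fibre of the finite \'etale cover $U_W\to W$ is a single closed point. Hence $U_W$ is connected, and being smooth
it is irreducible. Its geometric components $Y_1,\ldots,Y_r$ are therefore Galois conjugate. Each of them dominates
$X$ and has degree $d/r$ over $W_\bC$. Note that $d/r\notin\Sigma$, since $d\notin\Sigma$. The induced map from
$W_\bC$ to $(\Sym^{d/r}X)^r$ is injective, because adding up the $r$ cycles recovers the inclusion of $W_\bC$ in
$\Sym^dX$. By (B) and Proposition \ref{generaltype}, $W$ is of general type. As $W(k)$ is dense in $W$, this
contradicts the Bombieri--Lang conjecture. \qed

\subsection{The proof of Theorem \ref{main}}

The two conditions are necessary by Proposition \ref{necessary}. Conversely, let $\Sigma$ satisfy them. If
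$1\in\Sigma$, then $\Sigma$ consists of all positive integers and is the L\"uroth set of projective space. Otherwise
it is the L\"uroth set of the variety in Theorem \ref{refined}, by part (1) with $r=0$. \qed

\end{document}
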